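\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\bD}{\mathbf{\Delta}^0}
\newcommand{\dS}{\mathrm{d}\text{-}\mathbf{\Sigma}^0}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\Od}{\mathsf{Od}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The Wadge Degrees of Back-and-Forth Types}
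\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03C15, 03C75, 03E15}

\begin{abstract}
Chen, Gonzalez, and Harrison-Trainor found the largest possible Borel complexity of the set $\{\mathcal N:\mathcal M\leq_\alpha\mathcal N\}$; for most $\alpha$ it is $\mathbf\Pi^0_{\alpha+2}$. For every countable $\alpha\geq2$ we determine all of the Wadge degrees that these sets can have. We also determine which of the degrees occur when the set is a single isomorphism class. In particular, the largest one does: for $\alpha=\beta+2$ there is a structure which is the only countable model of its $\Pi_\alpha$ theory, but whose Scott complexity is $\Pi_{\alpha+2}$. This answers a question of the same authors, and it settles their question on omitting types for every $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Since Scott's isomorphism theorem, the standard way to compare two countable structures has been to ask for how long a partial isomorphism between them can be extended. This is measured by the asymmetric back-and-forth relations. We put $(\M,\bar a)\leq_0(\N,\bar b)$ if the tuples agree on the first $|\bar a|$ quantifier-free formulas. For $\alpha>0$ we put $(\M,\bar a)\leq_\alpha(\N,\bar b)$ if for all $\beta<\alpha$ and $\bar d\in\N$ there is $\bar c\in\M$ with $(\N,\bar b\bar d)\leq_\beta(\M,\bar a\bar c)$. In the language of games, Spoiler plays $\bar d$ and Duplicator answers with $\bar c$. By a theorem of Karp (see \cite[Theorem II.36]{MonBook}), the set
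\[ K_\alpha(\M)=\{\N\in\Mod(\mc L):\M\leq_\alpha\N\} \]
consists of the models of the infinitary $\Pi_\alpha$ theory of $\M$. Throughout, structures are countably infinite, languages are countable, nonempty, and relational (with positive arities), and $\lambda$ denotes a nonzero countable limit ordinal.

Chen, Gonzalez, and Harrison-Trainor \cite[Theorem 1.3(1)]{CGHT} proved that for $\alpha\geq2$ the set $K_\alpha(\M)$ always belongs to the class
\[ \Theta_\alpha=\begin{cases}\bP_\alpha&\text{if }\alpha=\lambda,\\ \bP_{\alpha+1}&\text{if }\alpha=\lambda+1,\\ \bP_{\alpha+2}&\text{if }\alpha=\beta+2,\end{cases} \]
and that it is $\Theta_\alpha$-complete for some $\M$. The lightface problem which they posed has since been solved by Andrews, Gonzalez, and Zhu \cite{AGZ}, extending work of Harrison-Trainor \cite{HT}: for computable $\M$ and $\alpha$ the optimal bound is $\Pi^0_{2\alpha}$.

These results describe the worst case. For the set $\Iso(\M)$ of copies of $\M$ much more is known. Alvir, Greenberg, Harrison-Trainor, and Turetsky \cite{AGHT} showed that $\Iso(\M)$ is always complete for one of
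\[ \bP_\delta\ (\delta\geq1),\qquad \bS_\delta\ (\delta\geq3\text{ a successor}),\qquad \dS_\delta\ (\delta\text{ a successor}), \]
and that each of these classes, the \emph{Scott complexities}, occurs. Here $\dS_\delta$ is the class of differences of two $\bS_\delta$ sets. We prove the corresponding classification for back-and-forth types. The list is much longer, and we need some notation to give it.

\begin{definition}
For $D\subseteq\mc P(\omega)$, let $D[\bS_\alpha]$ be the class of sets of the form $\{x:\{n:x\in U_n\}\in D\}$ with all $U_n\in\bS_\alpha$. We call $D$ \emph{nontrivial} if $D\neq\emptyset,\mc P(\omega)$.

For $1\leq\theta<\omega_1$, a \emph{$\bS_\alpha$ rank of height $\theta$} is a function $\rho$ with ordinal values $\leq\theta$ such that each set $\{\rho\leq\xi\}$ is $\bS_\alpha$. The sets $\{\rho\text{ is even}\}$ form the class $\Ev_\theta(\bS_\alpha)$, and the sets $\{\rho\text{ is odd}\}$ form the class $\Od_\theta(\bS_\alpha)$.
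\end{definition}

\noindent Thus $D[\bS_\alpha]$ results from applying one countable Boolean operation to $\bS_\alpha$ sets. The classes $\Ev_\theta(\bS_\alpha)$ and $\Od_\theta(\bS_\alpha)$ are of this form. They are the two dual classes at level $\theta$ of the Hausdorff difference hierarchy, with $\Ev_1(\bS_\alpha)=\bS_\alpha$, $\Od_1(\bS_\alpha)=\bP_\alpha$, and $\Od_2(\bS_\alpha)=\dS_\alpha$.

\begin{theorem}\label{thm:main}
Let $2\leq\alpha<\omega_1$. For every $\M$, the set $K_\alpha(\M)$ is complete for one of the following classes, and each of them occurs for some $\M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The Scott complexities contained in $\bP_\alpha$.
\item If $\alpha$ is a successor, the classes $D[\bS_\alpha]\subseteq\Theta_\alpha$ with $D$ nontrivial, except that for $\alpha=2$ and $\alpha=\lambda+2$ the classes $\Ev_n(\bS_\alpha)$, $1\leq n<\omega$, are omitted.
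\end{enumerate}
\end{theorem}

\noindent The case $\alpha=1$ is left out because $K_1(\M)$ is always closed. For $\alpha=3$, to take an example, the list includes the entire difference hierarchies over $\bS_3$ and $\bS_4$, while no self-dual class is ever on the list. The shape of the answer was suggested by van Engelen's classification of the homogeneous zero-dimensional Borel spaces (see \cite{CMM}).

Our second theorem says that high complexity does not require the $\Pi_\alpha$ theory to have many models.

\begin{theorem}\label{thm:single}
Let $2\leq\alpha<\omega_1$ and let $\Gamma$ be a Scott complexity. There is a structure $\M$ of Scott complexity $\Gamma$ such that
\[ \M\leq_\alpha\N\Longrightarrow\M\cong\N \]
for all countable $\N$ if and only if $\Gamma\subseteq\Theta_\alpha$ and it is not the case that $\alpha=\lambda+2$ and $\Gamma=\bS_{\lambda+2}$. In particular, there is such a structure of Scott complexity $\Theta_\alpha$.
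\end{theorem}

\noindent Question 1.9 of \cite{CGHT} asks whether such a structure must have a $\Pi_{\alpha+1}$, or even a $\Pi_\alpha$, Scott sentence. For $\alpha=\beta+2$ both answers are negative.

It was also left open in \cite{CGHT} whether their type omitting theorem (Theorem \ref{thm:omit} below), which produces a structure $\N\leq_\alpha\M$, could produce $\N\geq_\alpha\M$ or $\N\equiv_\alpha\M$.

\begin{corollary}\label{cor:omit}
If $\alpha$ is $1$, $\lambda$, or $\lambda+1$, then Theorem \ref{thm:omit} holds with $\N\equiv_\alpha\M$. If $\alpha=\beta+2$, then it fails with $\N\geq_\alpha\M$, even for a single complete $\Pi_\alpha$-type.
\end{corollary}

In Section \ref{sec:restrict} we show that only the listed classes can occur. Section \ref{sec:finite} contains the constructions for $\alpha=2$ and $\alpha=3$. In Section \ref{sec:jump} we lift these by jump inversion and treat $\alpha=\lambda+1$, which needs its own examples. Section \ref{sec:end} assembles the proofs.

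The general restriction of Proposition \ref{prop:restrict} also applies to the sets $\{\N:\N\leq_\alpha\M\}$ of \cite[Theorem 1.3(2)]{CGHT}. Our constructions do not, and we leave that case open.

\begin{question}
Which Wadge degrees do the sets $\{\N:\N\leq_\alpha\M\}$ have?
\end{question}

\section{Restrictions on the Wadge degrees of $\alpha$-types}\label{sec:restrict}

\subsection{Wadge classes and invariant sets}

We use the following known facts about Borel subsets of zero-dimensional Polish spaces. They can be found in \cite[\S\S21--22]{Kechris} and \cite{CMM,CMM2}; for Borel sets the determinacy assumed there is provable.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Wadge reducibility $\leq_W$ is well founded, and $A\leq_WB$ or $\neg B\leq_WA$ for all $A,B$. A member of a Borel class $D[\bS_\alpha]$ is complete for it if and only if it is not in the dual class.
\item\label{W2} The non-self-dual Borel Wadge classes are the Borel classes $D[\bS_1]$. The nontrivial ones contained in $\bD_2$ are the $\Ev_\theta(\bS_1)$ and $\Od_\theta(\bS_1)$.
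\item\label{W3} If $A\subseteq\omega^\omega$ is self-dual, there are a clopen partition $(V_n)$ of $\omega^\omega$ and sets $A_n<_WA$ with $A\cap V_n=A_n\cap V_n$.
\item\label{W4} (Andretta, Hjorth, and Neeman; see \cite[Lemma 12.3]{CMM}.) A non-self-dual class containing every $\Ev_n(\bS_1)$, $n<\omega$, is closed under intersections with closed sets and unions with open sets.
\item\label{W5} For $n\geq1$, any countably many $\bS_{\beta+n}$ sets become $\bS_n$ in some finer zero-dimensional Polish topology consisting of $\bS_{\beta+1}$ sets.
\end{enumerate}
By \ref{W5}, $D[\bS_{\beta+1}]$ consists of the preimages of $D[\bS_1]$ sets under $\bS_{\beta+1}$-measurable maps to $\omega^\omega$. So it depends only on the class $D[\bS_1]$, and it inherits the closure properties in \ref{W4}, with $\bP_{\beta+1}$ and $\bS_{\beta+1}$ in place of closed and open. Using \ref{W1}, $D[\bS_{\beta+1}]\subseteq\bP_{\beta+n}$ if and only if $D[\bS_1]\subseteq\bP_n$.

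Vaught \cite{Vaught} associated to each $\bP_\delta$ set $F\subseteq\Mod(\mc L)$ formulas $F^*(\bar x)$ of complexity $\Pi_\delta$. For an injective tuple $\bar a$, we have $\N\models F^*(\bar a)$ exactly when $p^{-1}(\N)\in F$ for comeagerly many bijections $p\colon\omega\to\N$ extending $\bar a$. In particular, invariant $\bP_\delta$ sets are $\Pi_\delta$-definable.

It follows, as in D.~Miller \cite{Miller}, that if an invariant set is in $\Ev_\theta(\bS_\alpha)$ or $\Od_\theta(\bS_\alpha)$, then this is witnessed by an \emph{invariant} rank. Indeed, replace $\rho(\N)$ by the least $\xi$ such that $\rho(p^{-1}(\N))\leq\xi$ for nonmeagerly many $p$. This is again a $\bS_\alpha$ rank, and its value at $\N$ is the value of $\rho$ at some copy of $\N$.

A type is \emph{$\Sigma_\alpha$-supported} in $\M$ if some $\Sigma_\alpha$ formula realized in $\M$ implies it in $\M$. Montalb\'an \cite{MonSR} showed that $\M$ has a $\Pi_{\alpha+1}$ Scott sentence if and only if all automorphism orbits are $\Sigma_\alpha$-definable, if and only if the $\Pi_\alpha$-type of every tuple is $\Sigma_\alpha$-supported. We quote his type omitting theorem in the form given in \cite[Theorem 1.7]{CGHT}.

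\begin{theorem}\label{thm:omit}
Given countably many $\Pi_\alpha$-types which are not $\Sigma_\alpha$-supported in $\M$, and a $\Pi_{\alpha+1}$ sentence true in $\M$, some $\N\leq_\alpha\M$ satisfies the sentence and omits the types.
\end{theorem}

The following standard consequence is the argument behind A.~Miller's theorem on d-$\Sigma_\delta$ Scott sentences (compare \cite{AKM}).

\begin{lemma}\label{lem:support}
Suppose that every structure realizes one of the $\Pi_\delta$ formulas $\pi_0,\pi_1,\dots$. Then every $\M$ satisfies a $\mathrm{d}$-$\Sigma_\delta$ sentence which implies $\exists\bar x\,\pi_i$ for one fixed $i$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:omit}, some $\pi_i$ is supported in $\M$ by a $\Sigma_\delta$ formula $\vartheta$. Take $\exists\bar x\,\vartheta\wedge\forall\bar x(\vartheta\to\pi_i)$.
\end{proof}

\subsection{General restrictions}

The members of $K_{\gamma+1}(\M)$ are all $\equiv_\gamma$-equivalent. Because of this, one piece of any countable $\bD_{\gamma+1}$ partition contains copies of all of them, and the copies can be found measurably.

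\begin{lemma}\label{lem:generic}
Let $\gamma\geq1$, let $f\colon\Mod(\mc L)\to\omega^\omega$ be $\bS_{\gamma+1}$-measurable, and let $(V_n)$ be a clopen partition of $\omega^\omega$. For every $\M$ there are an $n$, a $\bD_{\gamma+1}$ set $X\supseteq\{\N:\N\equiv_\gamma\M\}$, and a map $g\colon X\to\Mod(\mc L)$ with $g(\N)\cong\N$, such that $f\circ g$ is $\bS_{\gamma+1}$-measurable and has values in $V_n$.
\end{lemma}
\begin{proof}
Choose a countable family $\{F_s\}$ of $\bP_\gamma$ sets such that the $f$-preimage of each basic open set is a union of members. Close it off so that $\neg F_s=\bigcup_jF_{s,j}$ for members $F_{s,j}$ which have smaller Borel rank than $F_s$, or are clopen if $F_s$ is closed. The members contained in some $f^{-1}(V_n)$ cover $\Mod(\mc L)$. By the Baire category theorem and Lemma \ref{lem:support}, there are a member $F\subseteq f^{-1}(V_n)$ and a d-$\Sigma_\gamma$ sentence true in $\M$ which implies $\exists\bar x\,F^*(\bar x)$. Let $X$ be the set of its models.

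Given $\N\in X$, let $\bar a_0$ be the first injective tuple satisfying $F^*$. Given $\bar a_s$, find the first pair $(\bar a_{s+1},j)$ such that $\bar a_{s+1}$ is an injective extension of $\bar a_s$, contains $s$, and satisfies $F_s^*$ or $F_{s,j}^*$. Such a pair exists by Baire category. Put $p=\bigcup_s\bar a_s$ and $g(\N)=p^{-1}(\N)$.

We claim that $g(\N)\in F_t$ if and only if $F_t^*(\bar a_s)$ holds for some $s$. This is clear for clopen $F_t$. In general, exactly one of the following holds: some $\bar a_s$ satisfies $F_t^*$, or some $\bar a_s$ satisfies some $F_{t,j}^*$. By induction on rank, the latter means that $g(\N)\notin F_t$. This proves the claim, and so $g(\N)\in F$.

Each condition $\bar a_s=\bar a$ is a finite Boolean combination of $\bP_\gamma$ conditions once the finitely many choices leading to it are specified, and so is $\bS_{\gamma+1}$. Hence each $g^{-1}(F_t)$ is $\bS_{\gamma+1}$.
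\end{proof}

\begin{proposition}\label{prop:restrict}
Let $\gamma\geq1$ and let $K$ be a nonempty invariant Borel set whose members are all $\equiv_\gamma$-equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $K\notin\bD_{\gamma+1}$, then $K$ is $D[\bS_{\gamma+1}]$-complete for a nontrivial $D$.
\item If $K\in\bD_{\gamma+1}$, then for some $\delta\leq\gamma$ it is complete for $\bP_\delta$, $\bS_\delta$, or $\dS_\delta$, with $\delta$ a successor in the last two cases. It is not open.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write $K=f^{-1}(A)$, where $f$ is $\bS_{\gamma+1}$-measurable and the Borel set $A\subseteq\omega^\omega$ is $\leq_W$-minimal among all such representations. Suppose that $A$ is self-dual. Take $V_n$ and $A_n$ from \ref{W3}, and apply Lemma \ref{lem:generic} to a member of $K$. Then $K\subseteq X$, and $K=(f\circ g)^{-1}(A_n)$ by invariance. As $K\neq X$, there is a point outside $A_n$. Extending $f\circ g$ by this constant value contradicts minimality.

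So $A$ is $D[\bS_1]$-complete for some $D$, which must be nontrivial, and $K\in D[\bS_{\gamma+1}]$. Suppose that $K$ is also in the dual class, say $K=f'^{-1}(\neg A)$. By \ref{W5}, refine the topology to make $f$ and $f'$ continuous. Embed the new space as a closed subset of $\omega^\omega$, and let $r$ be a retraction onto it. Then $r^{-1}(K)$ reduces to both $A$ and $\neg A$, so it is strictly below $A$. Its preimage under the embedding is $K$, which again contradicts minimality. Thus $K$ is complete.

(2) A nonempty open set contains structures which are not $\equiv_1$-equivalent, so $K$ is not open. Fix $\M\in K$, and let $\delta\geq1$ be least with $K\in\bD_{\delta+1}$. Apply Lemma \ref{lem:support} to the disjuncts of $\Sigma_{\delta+1}$ definitions of $K$ and $\neg K$. We get a d-$\Sigma_\delta$ sentence which holds in $\M$, hence throughout $K$, and which implies membership in $K$. So $K\in\dS_\delta$.

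If $\delta$ is a limit, then $K$ is the $\equiv_\delta$-class of $\M$, which is $\bP_\delta$. It is not $\bS_\delta$, since otherwise a disjunct of lower complexity would define it. Now let $\delta$ be a successor. If $K$ is not $\dS_\delta$-complete, it is in $\Ev_2(\bS_\delta)$, and an invariant rank defines it as the disjunction of a $\Sigma_\delta$ and a $\Pi_\delta$ sentence. A disjunct true in $\M$ defines $K$. Since $K\notin\bD_\delta$, it is complete for $\bS_\delta$ or for $\bP_\delta$.
\end{proof}

\subsection{Exceptional restrictions}

The next two lemmas account for the omitted classes. The first extends the fact from \cite{AGHT} that $\bS_2$ is not a Scott complexity.

\begin{lemma}\label{lem:ramsey}
Let $\alpha\geq2$. If $K_\alpha(\M)$ contains all models of a satisfiable $\Sigma_2$ sentence, then it equals the $\bP_2$ set $\{\N:\N\equiv_1\M\}$.
\end{lemma}
\begin{proof}
The sentence holds in $\M$. So we may take it to be $\exists\bar x\,\varphi$, where $\varphi$ is a conjunction of finitary universal formulas and $\M\models\varphi(\bar a)$. Fix an infinite sequence of distinct indiscernibles over $\bar a$ in an elementary extension of $\M$. For $c\subseteq\bar a$ and an infinite linear order $I$, let $E_c(I)$ be the structure on $c\cup I$ whose atomic diagram is prescribed by this sequence. Its universal theory does not depend on $I$. For countable $I$ we have $E_{\bar a}(I)\in K_\alpha(\M)$.

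Choose $c$ minimal with $E_c(\mathbb Q)\equiv_1\M$. Any $\N\equiv_1\M$ embeds in an ultrapower of $E_c(\mathbb Q)$, so it has the form $E_{c'}(I)$ with $c'\subseteq c$. By minimality $c'=c$.

Suppose that $\alpha=2$. Every infinite linear order $I$ satisfies $\omega+\omega^*\leq_2I$: Duplicator answers a tuple by one which leaves only one nonempty interval, placed where the given tuple has an infinite interval. So $E_c(\omega+\omega^*)\leq_2\N$ for all $\N\equiv_1\M$. Taking $\N=\M$ shows that $E_c(\omega+\omega^*)\models\exists\bar x\,\varphi$. Hence $\M\leq_2E_c(\omega+\omega^*)\leq_2\N$ for all $\N\equiv_1\M$.

Suppose that $\alpha\geq3$, so that $E_{\bar a}(\omega)\equiv_2E_{\bar a}(\mathbb Q)$. It suffices to show that atomic formulas do not depend on the order of the indiscernibles, since then all countable $E_c(I)$ are isomorphic. Otherwise some adjacent transposition changes a truth value. Then there is a quantifier-free $\psi(x,y,\bar z,\bar a)$ which, for increasing $\bar z$ and distinct $x,y$ in a certain gap of $\bar z$, is equivalent to $x<y$. Count the $y$ for which $\psi(x,y,\bar z,\bar u)$ and $\psi(x',y,\bar z,\bar u)$ disagree. If $\bar u=\bar a$ and $x,x'$ lie in that gap with $k$ points between them, the count is between $k$ and $k+2$. So infinitely many finite counts occur in $E_{\bar a}(\omega)$, and the occurrence of each is a $\Sigma_2$ fact. But $E_{\bar a}(\mathbb Q)$ has only finitely many orbits of each length, a contradiction.
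\end{proof}

The second lemma uses atomic models in much the same way as \cite{GRT}.

\begin{lemma}\label{lem:lambda2}
If $K_{\lambda+2}(\M)$ contains all models of a satisfiable $\Sigma_{\lambda+2}$ sentence, then it is $\bP_{\lambda+2}$.
\end{lemma}
\begin{proof}
We may take the sentence to be $\exists\bar x\,\varphi$, where $\varphi$ is $\Pi_{\lambda+1}$ and $\M\models\varphi(\bar a)$. For $\bar e\in\M$, let $p_{\bar e}$ be a $\Pi_\lambda$ formula defining the $\equiv_\lambda$-class of $(\M,\bar e)$. The $\Pi_{\lambda+2}$ sentence
\[ \bigwedge_k\forall y_1\dots y_k\,\exists\bar x\bigvee_{\bar b\in\M^k}p_{\bar a\bar b}(\bar x,\bar y) \]
is true in $\M$. We show that any model $\N$ of it is in $K_{\lambda+2}(\M)$.

Every tuple of $\N$ is contained in a tuple $\bar d$ with $(\N,\bar d)\equiv_\lambda(\M,\bar c)$ for some $\bar c$ extending $\bar a$. Apply Theorem \ref{thm:omit} to $(\M,\bar c)$. We get a model $(\mc P,\bar c)$ of $\varphi(\bar a)$ which omits each $p_{\bar e}(\bar c,\bar z)$ that is not $\Sigma_\lambda$-supported in $(\M,\bar c)$. By hypothesis $\M\leq_{\lambda+2}\mc P$. So every extension of $\bar c$ in $\mc P$ satisfies some $p_{\bar e}$, which is therefore supported. Support transfers under $\equiv_\lambda$, so $\N$ realizes $p_{\bar e}(\bar d,\bar z)$. Thus $(\N,\bar d)\leq_{\lambda+1}(\mc P,\bar c)$. Finally, $(\mc P,\bar c)\leq_{\lambda+1}(\M,\bar c')$ for some $\bar c'$, because $\M\leq_{\lambda+2}\mc P$.
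\end{proof}

\begin{corollary}\label{cor:necessary}
For $\alpha\geq2$, each $K_\alpha(\M)$ is complete for a class listed in Theorem \ref{thm:main}.
\end{corollary}
\begin{proof}
Use $K_\alpha(\M)\in\Theta_\alpha$ and Proposition \ref{prop:restrict}, with $\gamma=\alpha$ if $\alpha$ is a limit and $\gamma+1=\alpha$ otherwise. Lemma \ref{lem:ramsey} excludes $\bS_2$. Suppose that $\alpha$ is $2$ or $\lambda+2$ and that $K_\alpha(\M)$ is $\Ev_n(\bS_\alpha)$-complete. An invariant rank witnessing membership in this class takes the value $0$, as otherwise the set would lie in a smaller class. So one of the two lemmas applies, and $K_\alpha(\M)\in\bP_\alpha$, a contradiction.
\end{proof}

\section{Realizing Wadge degrees in the critical finite cases}\label{sec:finite}

\subsection{Sums and positive relations}

For countably many structures $\M_i$ in disjoint languages, let $\bigoplus_i\M_i$ be their disjoint union with a predicate for each summand. For $\alpha\geq2$, the members of $K_\alpha(\bigoplus_i\M_i)$ are the copies of the sums $\bigoplus_i\N_i$ with $\N_i\in K_\alpha(\M_i)$. So if $K_\alpha(\M_i)$ is $\Gamma_i$-complete, then $K_\alpha(\bigoplus_i\M_i)$ is hard for the intersections $\bigcap_iA_i$ with $A_i\in\Gamma_i$, and is itself such an intersection within a $\bP_2$ set. We combine this with three immediate properties of finite ranks:
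\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\Ev_n(\bS_\alpha)$ is closed under unions with $\bS_\alpha$ sets.
\item\label{R2} $\Od_{n+1}(\bS_\alpha)$ consists of the intersections of a $\bP_\alpha$ set with an $\Ev_n(\bS_\alpha)$ set.
\item\label{R3} For even $n$, $\Ev_{n+1}(\bS_\alpha)$ consists of the intersections of a $\bS_\alpha$ set with an $\Ev_n(\bS_\alpha)$ set.
\end{enumerate}

We will make relations $\Sigma_1$ by a Marker extension, which plays the role of the flower graphs of \cite{CGHT}. A \emph{fact} of a structure $\mc P$ is a true statement $R(\bar t)$, with $R$ a relation symbol. The structure $\mc P^+$ consists of the domain of $\mc P$, marked by a predicate, and one new element $w$ for each fact $R(\bar t)$. This \emph{witness} is attached by a relation $R'(\bar t,w)$, and the original relations are discarded. The copies of structures of the form $\mc P^+$ are axiomatized by a $\Pi_2$ sentence, and each $R$ is $\Sigma_1$-definable in them.

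Write $(\mc P,\bar a)\sqsubseteq(\mc Q,\bar b)$ if every existentially quantified finite conjunction of atomic formulas and inequalities true of $\bar a$ is true of $\bar b$.

\begin{lemma}\label{lem:positive}
Suppose that $(\mc P,\bar a)\sqsubseteq(\mc Q,\bar b)$, that $\bar w$ are witnesses of facts about $\bar a$, and that $\bar w'$ are the witnesses of the same facts about $\bar b$. Then $(\mc Q^+,\bar b\bar w')\leq_1(\mc P^+,\bar a\bar w)$.

Moreover, $\mc P^+\leq_2\mc Q^+$ if and only if, for every $\bar b\in\mc Q$ and every finite set of facts about $\bar b$, some $\bar a\in\mc P$ satisfies these facts and has $(\mc P,\bar a)\sqsubseteq(\mc Q,\bar b)$.
\end{lemma}
\begin{proof}
Every finite subset of $\mc P^+$ is contained in one made up of finitely many elements of $\mc P$ and witnesses of finitely many facts about them. Embedding this substructure in $\mc Q^+$ amounts to finding distinct elements of $\mc Q$ which satisfy those facts. Both statements follow.
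\end{proof}

\subsection{Structures determined by their $2$-types}

Let $H$ be the group of finite subsets of $\omega$ under symmetric difference, written $+$. It acts on $2^\omega=\mc P(\omega)$. For $y\subseteq\omega$, let $\mc Z_y$ have domain $y+H$, relations $F_h(x,x')$ meaning $x'=x+h$, and predicates $P_i(x)$ meaning $i\in x$. Put $\mc Z=\mc Z_\emptyset$. This is a form of the classical example of a minimal model which is not prime.

\begin{lemma}\label{lem:Z}
$K_2(\mc Z)=\Iso(\mc Z)$, and this set is $\dS_2$-complete.
\end{lemma}
\begin{proof}
A $\Pi_2$ sentence says that the $F_h$ form a free transitive action which changes the $P_i$ correctly, and its models are the copies of the $\mc Z_y$. For each infinite $y$, a $\Pi_2$ sentence true in $\mc Z$ says that no element codes $y$. So $K_2(\mc Z)=\Iso(\mc Z)$. Among the $\mc Z_y$, the structure $\mc Z$ is singled out by the $\Sigma_2$ sentence saying that some element codes $\emptyset$. The map $y\mapsto\mc Z_y$ shows $\bS_2$-hardness, and $\bS_2$ is not a Scott complexity.
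\end{proof}

The next example is the heart of Theorem \ref{thm:single}. Its existential types are modeled on de Brecht's space $S_0$ \cite{deB}. Each is a limit of strictly smaller ones, yet no new type can be approximated from below.

\begin{lemma}\label{lem:G}
There is a structure $\mc G$ such that $K_2(\mc G)=\Iso(\mc G)$ and this set is $\bS_3$-complete.
\end{lemma}
\begin{proof}
Let $X$ be the set of nonempty finite subsets of $\omega$. For a tuple $\bar a$ from $X$ and a finite set $w$ lying entirely above $\bigcup\bar a$, write $\bar a^w=(a_1\cup w,\dots,a_k\cup w)$. Put $\bar x\preceq\bar a$ if $\bar x=\bar a^w$ for some such $w$, possibly empty. The tuples above a given one form a finite chain, whose top we call its \emph{root}.

Choose a coloring $\chi\colon X^2\to2^\omega$ under which two pairs have the same color exactly when they have the same root, and which satisfies:
\begin{enumerate}
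\item[$(*)$] For finite $C\subseteq X$, any prescription of finitely many bits of $\chi(z,z)$, $\chi(z,c)$, and $\chi(c,z)$, for $c\in C$, is met by infinitely many singletons $z$.
\end{enumerate}
A pair containing a singleton is its own root, so a generic assignment of colors to roots will do. Let $\mc P$ have domain $X$ and the following relations, for $i\in\omega$, $e<2$, and $a,c\in X$:
\begin{align*}
C_{i,e}(x,y)&\iff\chi(x,y)(i)=e,\\
U_a(x)&\iff x\not\preceq a,\\
R_{a,c}(x,y)&\iff x\not\preceq a\ \text{ or }\ (x,y)\preceq(a,c).
\end{align*}
Let $\mc G=\mc P^+$. Note that an element of $X$ is determined by the predicates $U_a$ which it satisfies, and that $c$ is the only solution $y$ of $R_{a,c}(a,y)$. We need two more observations.
\begin{enumerate}[label=(\roman*)]
\item \emph{If $\bar x\preceq\bar y$, then every fact about $\bar x$ holds of $\bar y$.} Only $R_{a,c}$ needs comment. Suppose that $(x',y')\preceq(x,y)$, $R_{a,c}(x',y')$, and $x\preceq a$. Then $(x',y')\preceq(a,c)$. So $(x,y)$ and $(a,c)$ are comparable, and $x\preceq a$ gives $(x,y)\preceq(a,c)$.
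\item \emph{Each fact about $\bar y$ holds of $\bar y^w$ whenever $\min w$ is large enough.} This is because $y^w\preceq a$ is equivalent to $y\preceq a$ once $w$ lies above $a$.
\end{enumerate}

\begin{claim}\label{cl:mono}
If $\bar x\preceq\bar y$, then $(\mc P,\bar x)\sqsubseteq(\mc P,\bar y)$.
\end{claim}
\begin{proof}
By transitivity we may assume that $\bar x=\bar y^{\{s\}}$. Enlarging the tuples, we may assume that $\bar y$ lists all nonempty subsets of $\{0,\dots,s-1\}$. Consider finitely many facts about $\bar x\bar z$, where $\bar z$ consists of distinct elements outside $\bar x$. By $(*)$, choose distinct singletons $\bar z'$ so that $\bar y\bar z'$ satisfies the given color facts. Choose them outside $\bar y$ and different from the indices $a$ of the given facts.

The facts within $\bar x$ transfer by (i). The required facts $U_a(z_j')$ and $R_{a,c}(z_j',\cdot)$ hold since $z_j'\not\preceq a$. It remains to consider a fact $R_{a,c}(x_i,z_j)$. If $y_i\preceq a$, then $x_i\prec a$, so $(x_i,z_j)=(a,c)^w$ with $\max w=s$. This puts $z_j$ in $\bar x$, a contradiction. So $y_i\not\preceq a$, and $R_{a,c}(y_i,z_j')$ holds.
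\end{proof}

\begin{claim}
$\Iso(\mc G)$ is $\bS_3$-complete.
\end{claim}
\begin{proof}
Fix $a\in X$. Every element of $\mc G$ is $\Sigma_1$-definable over $a$, so $\mc G$ has a $\Sigma_3$ Scott sentence. If it had a $\Pi_3$ Scott sentence, then the orbit $\{a\}$ would be $\Sigma_2$-definable. So there would be a $\Pi_1$ formula $\pi$, true of some tuple $a\bar b\bar w$, all of whose realizations begin with $a$. We may assume that $\bar b\in X$ and that $\bar w$ consists of witnesses of facts about $a\bar b$. For large $s$, the tuple $a'\bar b'=(a\bar b)^{\{s\}}$ satisfies these facts by (ii), with witnesses $\bar w'$. Claim \ref{cl:mono} and Lemma \ref{lem:positive} give $a\bar b\bar w\leq_1a'\bar b'\bar w'$. So $\pi(a',\bar b',\bar w')$ holds with $a'\neq a$, a contradiction.
\end{proof}

\begin{claim}
If $\mc G\leq_2\N$, then $\N\cong\mc G$.
\end{claim}
\begin{proof}
We may write $\N=\mc Q^+$. Fix a pair $q=(u,v)$ from $\mc Q$, allowing $u=v$. Call $p\in X^2$ an \emph{approximation} if $(\mc P,p)\sqsubseteq(\mc Q,q)$. By Lemma \ref{lem:positive}, any finitely many facts about $q$ hold of some approximation. In particular $q$ never satisfies both $C_{i,0}$ and $C_{i,1}$. So all approximations have the same color, and hence the same root. Let $h(q)=(x,y)$ be the least pair lying above all approximations. By (i), every fact about $q$ holds of $h(q)$.

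We show that for every $m$ there is an approximation $h(q)^w$ where $w$ has no element below $m$. For each $s$ with $\max(x\cup y)<s<m$, some approximation is not below $h(q)^{\{s\}}$, by the choice of $h(q)$. Its first coordinate satisfies $U_{x\cup\{s\}}$, and hence so does $u$. An approximation satisfying these finitely many facts is as required.

Apply (ii) to $h(q)$ together with witnesses for a formula from the definition of $\sqsubseteq$. It shows that any such formula true of $h(q)$ is true of one of these approximations, and hence of $q$. Thus $(\mc P,h(q))\sqsubseteq(\mc Q,q)$. In particular, $q$ and $h(q)$ satisfy the same facts and equalities.

Since the $U_a$ separate points, $h(u,v)=(h(u),h(v))$ for a map $h\colon\mc Q\to\mc P$, and this map is an embedding. To see that it is onto, let $c\in X$, $u\in\mc Q$, and $a=h(u)$. Since $\exists y\,R_{a,c}(a,y)$ holds in $\mc P$, there is $v\in\mc Q$ with $R_{a,c}(u,v)$. Then $h(v)=c$.
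\end{proof}
The last two claims prove the lemma.
\end{proof}

\subsection{Arbitrary degrees for $\alpha=2$}

We now show that any $H$-invariant $\bP_4$ set is a $2$-type, up to adding one isomorphism class.

\begin{lemma}\label{lem:universal}
Let $B\subseteq2^\omega$ be a nonempty $H$-invariant $\bP_4$ set. There are a structure $\M$, a $\bP_2$ set $C$, a $\bS_2$ set $S$, and a continuous map $e\colon C\setminus S\to2^\omega$ such that
\[ B\leq_WK_2(\M)\qquad\text{and}\qquad K_2(\M)=C\cap(S\cup e^{-1}(B)). \]
\end{lemma}
\begin{proof}
Write $B=\bigcap_n\bigcup_mG_{n,m}$ with $G_{n,m}\in\bP_2$. Let $U_0,U_1,\dots$ be open sets, including all cylinders $[\sigma]$, such that each $G_{n,m}$ is an intersection of some of them. Let $H_k$ be the group of subsets of $\{0,\dots,k-1\}$. For $y\in B$ and $k\in\omega$, choose a set $G=G(y,k)$ containing $y$ such that for all $h\in H_k$:
\begin{enumerate}[label=(\alph*)]
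\item $G+h$ lies in a cylinder of length $k$;
\item for each $n<k$ there is $m$ with $G+h\subseteq G_{n,m}$;
\item if $i<k$ and $y+h\in U_i$, then $G+h\subseteq[\sigma]\subseteq U_i$ for some $\sigma$.
\end{enumerate}
We can take $G$ to be the intersection of a cylinder with finitely many translates of sets $G_{n,m}$. Then only countably many sets $G$ are used.

The elements of $\mc P$ are the triples $x=(k,G,h)$ where $h\in H_k$ and $G=G(y,k)$ for some $y\in B$. Call $\ell(x)=k$ the \emph{level} of $x$, and $(k,G)$ its \emph{block}. For $g\in H$, $i,j\in\omega$, and $a,c\in\mc P$, define
\begin{align*}
F_g(x,x')&\iff x'=(k,G,h+g),\\
P_i(x)&\iff G+h\subseteq U_i,\\
L_j(x)&\iff\ell(x)\geq j,\\
T_j(x,x')&\iff\ell(x)<j\text{ or }x,x'\text{ are in the same block},\\
R_{a,c}(x,x')&\iff\ell(x)>\ell(a)\text{ or }(x,x')=(a,c).
\end{align*}
Let $\M=\mc P^+$. For any $y\in2^\omega$, let $\mc Q_y$ have domain $y+H$, with $F_g$ the graph of translation by $g$, with $P_i$ interpreted by $U_i$, and with every $L_j$, $T_j$, and $R_{a,c}$ true everywhere. The facts of $\mc Q_y$ can be enumerated continuously in $y$, so we can build a copy of $\mc Q_y^+$ continuously. Let $S$ be defined by the $\Sigma_2$ sentence saying that some $L_j$ fails somewhere.

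\begin{claim}
There is a $\Pi_2$ sentence true in $\M$ whose models in $S$ are copies of $\M$, and whose other models are copies of structures $\mc Q_y^+$.
\end{claim}
\begin{proof}
Take the axiom for being of the form $\mc Q^+$, together with the universal closures of the statements below. They hold in $\mc P$, and they become $\Pi_2$ when the relations are replaced by their $\Sigma_1$ definitions.

First take $L_0(x)$ and
\begin{gather*}
L_k(x)\to L_{k+1}(x)\vee\textstyle\bigvee_{\ell(a)=k}R_{a,a}(x,x),\\
R_{a,a}(x,x)\wedge\neg L_{\ell(a)+1}(x)\to\psi_a(x).
\end{gather*}
Here $\psi_a$ is a $\Pi_2$ Scott sentence for $(\M,a)$, which exists because the $R_{a,c}$ make every element $\Sigma_1$-definable over $a$. These axioms ensure that a model in $S$ is a copy of $\M$.

For the models in which all $L_j$ hold everywhere, add the following. We write $P_\sigma$ for the predicate belonging to $[\sigma]$.
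\begin{itemize}
\item The $F_g$ are partial functions which compose according to the group law, $F_\emptyset$ is the identity, no other $F_g$ has a fixed point, and $L_k(x)\to\exists x'F_g(x,x')$ for $g\in H_k$.
\item $\bigvee_jT_j(x,x')$, and $T_j(x,x')\wedge L_j(x)\to\bigvee_gF_g(x,x')$.
\item $F_g(x,x')\to T_j(x,x')$, and $L_{\ell(a)+1}(x)\to R_{a,c}(x,x')$.
\item $L_k(x)\to\bigvee_{|\sigma|=k}P_\sigma(x)$, the predicates of incompatible strings are disjoint, and $F_g(x,x')\wedge P_\sigma(x)\to P_{\sigma+g}(x')$.
\item $P_\sigma(x)\to P_i(x)$ if $[\sigma]\subseteq U_i$, and $P_i(x)\wedge L_{i+1}(x)\to\bigvee_{[\sigma]\subseteq U_i}P_\sigma(x)$.
\end{itemize}
The last two items hold in $\mc P$ by (a) and (c). In a model outside $S$, the first two items give a free transitive action of $H$. The third makes all $T_j$ and $R_{a,c}$ true. The fourth assigns a point of $2^\omega$ equivariantly to each element, and the fifth makes this assignment an isomorphism with some $\mc Q_y$.
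\end{proof}

\begin{claim}
$\M\leq_2\mc Q_y^+$ if and only if $y\in B$.
\end{claim}
\begin{proof}
Suppose that $\M\leq_2\mc Q_y^+$, and fix $n$. By Lemma \ref{lem:positive}, applied to the fact $L_{n+1}(y)$, there is $a=(k,G,h)$ with $k>n$ and $(\mc P,a)\sqsubseteq(\mc Q_y,y)$. By (b), $G+h\subseteq G_{n,m}$ for some $m$. So $y\in U_i$ whenever $U_i\supseteq G_{n,m}$, and hence $y\in G_{n,m}$. Thus $y\in B$.

Conversely, let $y\in B$, and consider finitely many elements of $\mc Q_y$ and facts about them. Let $k$ be large and $G=G(y,k)$. The elements lie in $y+H_k$, and by (c) and the size of $k$ the facts hold of the corresponding elements of the block $(k,G)$. The map $(k,G,h)\mapsto y+h$ preserves all facts, since $y\in G$.

By Lemma \ref{lem:positive}, it remains to extend this map injectively to finitely many other blocks while preserving finitely many facts. Send such a block $(k',G')$ to $\mc Q_y$ by $(k',G',h)\mapsto y'+h$, for some $y'\in y+H$. The finitely many facts $P_i$ are preserved as long as $y'$ lies in a certain open set containing $G'$. Since $y+H$ is dense, we can choose such a $y'$ and keep the images of the blocks disjoint. All other facts are preserved automatically.
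\end{proof}
Let $C$ be the set of models of the sentence in the first claim. Let $e$ send a structure in $C\setminus S$ to the point assigned to its first marked element. The two claims and the invariance of $B$ give the lemma.
\end{proof}

\begin{proposition}\label{prop:two}
Let $D$ be nontrivial. Suppose that $D[\bS_1]\subseteq\bP_3$, and that $D[\bS_1]$ is not $\Ev_n(\bS_1)$ for any finite $n$. Then $D[\bS_1]$ is closed under intersections with closed sets, and some $K_2(\M)$ is $D[\bS_2]$-complete.
\end{proposition}
\begin{proof}
For any nontrivial $D$, the set of $y\subseteq\omega\times\omega$ such that
\[ \{n:\text{the $n$th column of $y$ is finite}\}\in D \]
is invariant under finite changes and is $D[\bS_2]$-complete. If $D[\bS_1]$ contains every $\Ev_n(\bS_1)$, apply Lemma \ref{lem:universal} to this set and use \ref{W4}.

Otherwise $D[\bS_1]=\Od_{n+1}(\bS_1)$ for some finite $n$. If $n=0$, take a structure of Scott complexity $\bP_2$. If $n\geq1$, apply the lemma to an invariant $\Ev_n(\bS_2)$-complete set, and take the sum of the result with a structure of Scott complexity $\bP_2$. This works by \ref{R1} and \ref{R2}.
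\end{proof}

\subsection{The remaining degrees for $\alpha=3$}

The classes that were excluded for $\alpha=2$ do occur one level higher.

\begin{proposition}\label{prop:three}
For each finite $n\geq1$, some $K_3(\M)$ is $\Ev_n(\bS_3)$-complete.
\end{proposition}
\begin{proof}
For $n=1$ take $\mc G$ from Lemma \ref{lem:G}. By \ref{R3}, a sum with $\mc G$ takes us from an even $n$ to $n+1$. So let $n$ be odd, and let $K_3(\A)$ be $\Ev_n(\bS_3)$-complete. We build a structure in which the presence of $\A$ is optional. Let $\A_k$ be the substructure on the first $k$ elements of $\A$.

A \emph{diagram} is a finite set of vertices with a function $\kappa$ to $\omega$ and partial unary functions $s_0,s_1,\dots$, almost all empty. A subset is \emph{closed} if it is closed under the $s_j$. Diagrams amalgamate freely over closed subsets. So there is a countable $W$, unique up to isomorphism, which is an increasing union of closed diagrams and has the following extension property: if a closed diagram $C\subseteq W$ is closed in a diagram $C'$, then $C'$ embeds over $C$ as a closed subset of $W$.

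Form $\mc B$ from $W$ by coding the graphs of the $s_j$ with witnesses, and attaching to each vertex $v$ a copy of $\A_{\kappa(v)}$, called its \emph{fiber}. Each tuple of $\mc B$ lies over a closed diagram, which has a $\Sigma_2$ description. So the orbits of $\mc B$ are $\Sigma_2$-definable, and $\Iso(\mc B)$ is $\bP_3$.

Enumerate $W=\{v_0,v_1,\dots\}$ so that $\kappa(v_0)=0$ and no $s_j(v_0)$ is defined. For a structure $\N$ in the language of $\A$, obtain $\mc B(\N)$ from $\mc B$ by setting $s_j(v_0)=v_j$ for all $j$ and making $\N$ the fiber of $v_0$. Now $v_0$ names every vertex. So there is a $\Pi_2$ formula $\psi(x)$ which holds exactly when the ambient structure is a copy of some $\mc B(\N)$, with $x$ corresponding to $v_0$. Let $\M=\mc B(\A)$.

\begin{claim}
$K_3(\M)$ consists of the copies of $\mc B$ and of the $\mc B(\N)$ with $\A\leq_3\N$.
\end{claim}
\begin{proof}
If $\A\leq_3\N$, then $\M\leq_3\mc B(\N)$, by playing the identity outside the fiber of $v_0$. We describe a strategy for $\M\leq_3\mc B$. We may assume that Spoiler plays whole diagrams, with their fibers and witnesses.

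Spoiler first plays a closed diagram in $\mc B$, and Duplicator answers with a closed copy $C$ in $W$ which avoids $v_0$. Spoiler next plays in $\M$ a closed diagram $C'\supseteq C\cup\{v_0\}$ of $W$, together with finitely many new values $s_j(v_0)\in C'$ and a part $\A_k$ of the fiber of $v_0$. Setting $\kappa(v_0)=k$, these form a diagram $C''$ in which $C$ is closed. Duplicator embeds $C''$ over $C$ as a closed subset of $\mc B$. Finally Spoiler plays a larger closed diagram in $\mc B$. Erase the fiber and the values of the $s_j$ at the image of $v_0$. The result is a diagram in which $C'$ is closed, and Duplicator embeds it over $C'$ in $W$. The erased data are present in $\M$, so Duplicator wins.

Conversely, let $\M\leq_3\mc X$. The sentence saying that every vertex with an infinite fiber satisfies $\psi$ is $\Pi_3$. So is the sentence saying that every infinite fiber satisfies a given $\Pi_3$ sentence. Hence if $\mc X$ has an infinite fiber, it is a copy of some $\mc B(\N)$ with $\A\leq_3\N$.

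Suppose that all fibers of $\mc X$ are finite. Given vertices $\bar x$, choose $\bar v$ with $(\mc X,\bar x)\leq_2(\M,\bar v)$. If some composition of the $s_j$ took an entry of $\bar v$ to $v_0$, then the same composition would take an entry of $\bar x$ to a vertex with an infinite fiber. So $\bar v$ generates a closed diagram which avoids $v_0$. The description of this diagram, and the existence of each closed extension of it, are $\Sigma_2$ properties of $\bar v$. They therefore hold of $\bar x$. Thus $\mc X$ has the properties which characterize $\mc B$.
\end{proof}

Let $\rho$ be an invariant rank witnessing $K_3(\A)\in\Ev_n(\bS_3)$. Give the copies of $\mc B(\N)$ the value $\rho(\N)$, the copies of $\mc B$ the value $n+1$, and all other structures the value $n$. This is a $\bS_3$ rank, so $K_3(\M)\in\Ev_{n+1}(\bS_3)$. The map $\N\mapsto\mc B(\N)$ shows that $K_3(\M)$ is $\Ev_n(\bS_3)$-hard.

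Suppose that an invariant rank $\rho'$ witnesses $K_3(\M)\in\Od_{n+1}(\bS_3)$. Then $\mc B$ satisfies the $\Sigma_3$ sentence $\rho'\leq n$. Since the orbit of a witness is $\Sigma_2$-definable, this sentence follows from a d-$\Sigma_2$ sentence $\chi$ true in $\mc B$, and hence true throughout $K_3(\M)$. Resetting $\rho'$ to $0$ where $\chi$ fails gives $K_3(\M)\in\Od_n(\bS_3)$, which contradicts hardness. So $K_3(\M)$ is $\Ev_{n+1}(\bS_3)$-complete.
\end{proof}

\section{Jump inversion}\label{sec:jump}

We use the pairs of structures of Ash and Knight \cite{AK}, in the form stated in \cite[Section 5]{CGHT} (see also \cite[Lemma X.14]{MonBook}). For each $\delta\geq1$ there are structures $\mc J_0^\delta\equiv_\delta\mc J_1^\delta$ which have $\Pi_{\delta+2}$ Scott sentences and are $\leq_{\delta+1}$-incomparable. For each $\bD_{\delta+1}$ set, a continuous map sends its members to copies of $\mc J_1^\delta$ and all other points to copies of $\mc J_0^\delta$.

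Suppose that each relation symbol $R$ has been given a level $\delta(R)$. The \emph{inversion} of $\A$ consists of the marked domain of $\A$ together with, for each $R$ and $\bar t$, an attached copy of $\mc J_1^{\delta(R)}$ if $R(\bar t)$ holds and of $\mc J_0^{\delta(R)}$ otherwise. The relation $R$ is discarded, but it and its complement remain $\Sigma_{\delta(R)+1}$-definable.

\subsection{The general case}

Let $\Phi_\beta$ be the inversion with all levels equal to $\beta$, and let $\Phi_0$ be the identity. The next lemma is the method of \cite[Section 5]{CGHT}, with the added observation that the whole type lies in the image of $\Phi_\beta$.

\begin{lemma}\label{lem:jump}
Let $2\leq n<\omega$. Then $K_{\beta+n}(\Phi_\beta(\M))$ consists of the copies of the $\Phi_\beta(\N)$ with $\N\in K_n(\M)$. If $K_n(\M)$ is $D[\bS_n]$-complete, and $D[\bS_{\beta+n}]$ is closed under intersections with $\bP_{\beta+2}$ sets, then $K_{\beta+n}(\Phi_\beta(\M))$ is $D[\bS_{\beta+n}]$-complete.
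\end{lemma}
\begin{proof}
Let $\beta\geq1$. The class of copies of inversions is $\Pi_{\beta+2}$-definable, so it contains $K_{\beta+n}(\Phi_\beta(\M))$. Since $\Pi_n$ sentences translate to $\Pi_{\beta+n}$ sentences, $\Phi_\beta(\M)\leq_{\beta+n}\Phi_\beta(\N)$ implies $\M\leq_n\N$.

For the converse, Duplicator spends the first $n$ rounds following a strategy for $\M\leq_n\N$ on the underlying tuples. She preserves the truth values of the finitely many atomic formulas whose attached structures have been touched, and matches those structures by isomorphisms. She then extends her map to any bijection between $\M$ and $\N$. Corresponding attached structures are $\equiv_\beta$-equivalent, so she wins the rest of the game by playing in each one separately.

On the $\bP_{\beta+2}$ set of copies of inversions, decoding is $\bS_{\beta+1}$-measurable. This gives the upper bound. For hardness, \ref{W5} gives a $\bS_{\beta+1}$-measurable reduction of any $D[\bS_{\beta+n}]$ set to $K_n(\M)$. Each atomic fact of its output is a $\bD_{\beta+1}$ condition, so a copy of the inversion of the output can be built continuously.
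\end{proof}

\subsection{Successors of limit ordinals}

Fix an increasing sequence $1\leq\delta_0<\delta_1<\cdots$ with limit $\lambda$. Suppose that $\mc L=\bigcup_i\mc L_i$ is an increasing union, and let $\Psi$ be the inversion in which the symbols first appearing in $\mc L_i$ have level $\delta_i$. Let $\M$ be an $\mc L$-structure all of whose reducts $\M\res\mc L_i$ are ultrahomogeneous, and put
\[ \mc C=\{\A:\A\res\mc L_i\cong\M\res\mc L_i\text{ for all }i\}. \]
Call $\A\in\mc C$ \emph{good} if each of its finite substructures embeds in $\M$. By the \emph{type} of a tuple we now mean the sequence of its atomic $\mc L_i$-types. We regard it as a point of a product of countable discrete spaces.

\begin{lemma}\label{lem:limit}
The copies of the $\Psi(\A)$ with $\A\in\mc C$ form a $\bP_\lambda$ set, and $K_{\lambda+1}(\Psi(\M))$ consists of those for which $\A$ is good. A property of $\A\in\mc C$ is expressed by a $\Sigma_{\lambda+1}$ sentence about $\Psi(\A)$ if and only if it says that $\A$ realizes a member of some fixed $F_\sigma$ set of types.
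\end{lemma}
\begin{proof}
Each $\M\res\mc L_i$ has a $\Pi_3$ Scott sentence, and its translation has complexity below $\lambda$. This gives the first assertion.

Suppose that tuples from two members of $\mc C$ have the same atomic $\mc L_i$-type. Then an isomorphism of the $\mc L_i$-reducts matches them. Playing separately in the attached structures shows that they are $\equiv_{\delta_i}$-equivalent in the inversions. This remains true if we add corresponding elements of structures attached over the tuples for symbols of $\mc L_i$. Conversely, the $\mc L_i$-type is definable below level $\lambda$. So having the same type corresponds to $\equiv_\lambda$, which gives the second assertion.

The same argument shows that a formula of complexity below $\lambda$ depends only on one $\mc L_i$-type, once we fix the positions of its arguments in the attached structures. There are countably many choices of positions, and for each of them a $\Pi_\lambda$ formula is a closed condition on types. Conversely, closed conditions are $\Pi_\lambda$. This gives the last assertion.
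\end{proof}

For upper bounds it therefore suffices to define ranks on $\mc C$, since we can use a constant value on the remaining structures.

\begin{lemma}\label{lem:Zlimit}
There is a structure whose set $K_{\lambda+1}$ is its isomorphism class and is $\bS_{\lambda+1}$-complete.
\end{lemma}
\begin{proof}
Take $\Psi(\mc Z)$, where $\mc L_i$ consists of the $F_h$ and the $P_k$ with $k<i$. Then $\mc C$ consists of the copies of the $\mc Z_y$. Such a structure is good exactly when it realizes the type of $\emptyset$, that is, when it is $\mc Z$. If this property were $\bP_{\lambda+1}$, then by Lemma \ref{lem:limit} the set $2^\omega\setminus H$ would be $F_\sigma$, which it is not.
\end{proof}

It remains to realize the difference hierarchy. Its two sides behave differently at limit ranks, and we use a separate construction for each.

\begin{lemma}\label{lem:odd}
For each infinite $\theta<\omega_1$, some set $K_{\lambda+1}(\Psi(\M))$ is $\Od_\theta(\bS_{\lambda+1})$-complete.
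\end{lemma}
\begin{proof}
Let $I$ be the ordered sum of linear orders $R_\nu$, one for each successor $\nu\leq\theta$, where $R_\nu\cong\omega^*$ for odd $\nu$ and $R_\nu\cong\omega$ for even $\nu$. Put $I_\nu=\bigcup_{\mu\leq\nu}R_\mu$. The nonempty initial segments of $I$ with no maximum are the $I_\nu$ with $\nu>0$ even. Let $J_i$ consist of the first $i$ points in an enumeration of $I$. For $x,y\subseteq I$ with finite nonempty difference, put
\[ d(x,y)=\max(x+y),\qquad d_i(x)=\max(x\cap J_i), \]
where $\max\emptyset=-\infty$; we count $-\infty$ as a value in every $I_\nu$. For $z\subseteq I$, let $\A_z$ consist of the finite modifications of $z$. The language $\mc L_i$ has a relation for each value of $d$ and each value of $d_j$, $j\leq i$. Let $\M=\A_\emptyset$.

Each $\M\res\mc L_i$ is ultrahomogeneous. To extend a nonempty finite partial isomorphism $y\mapsto y'$ to a new element $x$, choose $y$ in its domain minimizing $r=d(x,y)$. Let $x'$ agree with $y'$ above $r$, differ from $y'$ at $r$, and agree with $x$ below $r$. No element of the domain has distance exactly $r$ from $y$, so distances are preserved. If $d_j(y)>r$, then $d_j(x)=d_j(y)=d_j(x')$. Otherwise $x\cap J_j=x'\cap J_j$. Also $\A_z\in\mc C$, since translation by $z\setminus J_i$ is an isomorphism of $\mc L_i$-reducts.

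The following inequalities hold in $\M$, and hence throughout $\mc C$:
\begin{equation}\label{eq:ultra}
\begin{aligned}
d_i(x)&\leq\max(d_i(y),d(x,y)),\\
d(x,y)&\leq\max(d_i(x),d_i(y))\quad\text{if }d(x,y)\in J_i.
\end{aligned}
\end{equation}
For $\A\in\mc C$, let $\rho(\A)$ be the least $\nu\geq1$ such that some $x\in\A$ has all of its values $d_i(x)$ in $I_\nu$. By Lemma \ref{lem:limit} this gives a $\bS_{\lambda+1}$ rank of height $\theta$. So the upper bound follows from the next claim.

\begin{claim}
$\A$ is good if and only if the nondecreasing sequence $(d_i(x))_i$ stabilizes for every $x\in\A$, if and only if $\rho(\A)$ is odd.
\end{claim}
\begin{proof}
In $\M$ all of these sequences stabilize. Conversely, suppose that the sequence of each $x\in\A$ has a final value $r_x$. Given a finite subset of $\A$, take an $\mc L_i$-embedding $x\mapsto x'$ of it into $\M$, for $i$ large. Delete from $x'$ all points above $r_x$. This gives the right value of every $d_j$. By \eqref{eq:ultra}, $d(x,y)\leq\max(r_x,r_y)$, with equality if $r_x\neq r_y$. So the deletion preserves distances, and $\A$ is good.

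Suppose that all sequences stabilize but $\nu=\rho(\A)$ is even. Then $\nu$ is a successor, and there is a least final value $r=r_x$, which lies in $R_\nu\cong\omega$. There is $y$ with $d(x,y)=r$, and then $d_i(y)<r$ for all large $i$, a contradiction.

Finally, suppose that the sequence of $x$ does not stabilize. Then it is cofinal in some $I_\nu$ with $\nu$ even. If some $y$ had all of its values in $I_\mu$ with $\mu<\nu$, then the first inequality in \eqref{eq:ultra} would put $d(x,y)$ above $I_\nu$, contradicting the second. So $\rho(\A)=\nu$.
\end{proof}

Suppose that an invariant $\bS_{\lambda+1}$ rank $\rho'$ of height $\theta$ is even exactly on the good structures. By Lemma \ref{lem:limit}, each set $\{z:\rho'(\A_z)\leq\xi\}$ is $F_\sigma$, and it is invariant under finite changes. For $1\leq\nu\leq\theta$, let $\xi_\nu$ be the least $\xi$ for which this set is nonmeager in $\mc P(I_\nu)$. That set has interior in $\mc P(I_\nu)$, so it contains all of $\mc P(I_\nu)$. Hence $\xi_\nu$ is nondecreasing in $\nu$.

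For generic $z\subseteq I_\nu$ we have $\rho'(\A_z)=\xi_\nu$ and $\rho(\A_z)=\nu$. So $\xi_\nu$ and $\nu$ have opposite parity. It follows that $\xi_\nu$ is strictly increasing, and that $\xi_\nu>\nu$ for infinite $\nu$. This is impossible for $\nu=\theta$. By \ref{W1} the set is complete.
\end{proof}

\begin{lemma}\label{lem:even}
For each $1\leq\theta<\omega_1$, some set $K_{\lambda+1}(\Psi(\M))$ is $\Ev_\theta(\bS_{\lambda+1})$-complete.
\end{lemma}
\begin{proof}
Write $\theta=2\eta$ or $\theta=2\eta+1$. Let $T$ be the tree of finite strictly decreasing sequences of ordinals below $\eta$. Let $\rk\sigma$ be the last entry of $\sigma$, with $\rk\emptyset=\eta$. Our elements will have sorts in $T$. For $\sigma\neq\emptyset$, a \emph{$\sigma$-chain} is a set consisting of one element of sort $\tau$ for each nonempty $\tau\subseteq\sigma$. If $\theta$ is odd, we also count the empty set as an $\emptyset$-chain.

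A \emph{system} is a sorted set with an \emph{order} $o(x)\leq\omega$ for each element, and a set $t_f(y)\subseteq\omega$ for each chain $f$ and each $y\notin f$. Write $o(f)$ for the least order in $f$, with $o(\emptyset)=\omega$. We require that $t_f(y)+t_f(y')$ be finite, and that $t_f(y)$ have no element below $\min(o(f),o(y))$. A system gives an $\mc L$-structure as follows. The language $\mc L_0$ records the sorts and the differences $t_f(y)+t_f(y')$. The language $\mc L_i$ adds, for $k<i$, the relations
\[ \text{``$o(x)>k$''}\qquad\text{and}\qquad\text{``$o(f)>k$ and $k\in t_f(y)$''}. \]

The finite systems with all values in $H$ amalgamate, by making all new values empty. Let $\M$ be the $\mc L$-structure of their Fra\"iss\'e limit. Similarly, fix a $\sigma$-chain $f$ and $z\subseteq\omega$. Consider the finite systems in which $f$ is the set of elements of infinite order, $t_f$ has values in $z+H$, and every other $t_g$ has values in $H$. Let $\A_{\sigma,z}$ be the $\mc L$-structure of their Fra\"iss\'e limit over $f$, and put $\A_\sigma=\A_{\sigma,\emptyset}$. For even $\theta$, define $\A_\emptyset$ in the same way with no elements of infinite order.

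\begin{claim}
The reducts $\M\res\mc L_i$ are ultrahomogeneous, and all of the structures just defined are in $\mc C$.
\end{claim}
\begin{proof}
Let $\A$ be $\M$ or one of the other structures. Its finite $\mc L_i$-substructures embed in $\M\res\mc L_i$: cap the orders at $i$, and add $z\setminus i$ to the values of $t_f$. So it suffices to show that, for finite $C\subseteq\A$, every $\mc L_i$-extension $C\cup\{y\}$ which embeds in $\M\res\mc L_i$ is realized in $\A$.

Let $(o',t')$ be a system with values in $H$ which induces the extension. Give $y$ the order $\min(o'(y),i)$. For chains $g$ containing $y$, put $t_g=t'_g$. For chains $g\subseteq C$, put $t_g(y)=t'_g(y)+c_g$. Here $c_g=t_g(y_0)+t'_g(y_0)$ for any $y_0\in C\setminus g$; if there is no such $y_0$, then $c_g=z\setminus i$ for $g=f$ and $c_g=\emptyset$ otherwise. The set $c_g$ does not depend on $y_0$ and has no element below $\min(o(g),i)$. So we have a system which extends the one on $C$ and induces the given $\mc L_i$-structure. If $f\not\subseteq C$, adjoin the rest of $f$, with $t_f(y)=z\setminus i$ and all other new values empty. The resulting system is realized in the Fra\"iss\'e limit.
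\end{proof}

In any $\A\in\mc C$, the relations determine the orders, and they determine $t_f$ for each chain $f$ of infinite order. Call such a chain \emph{bad} if the values of $t_f$ are infinite. Then $\A$ is good exactly when it has no bad chain. Indeed, on a finite subset, values for the chains of finite order can be copied from an $\mc L_i$-embedding into $\M$ with $i$ large. If $f$ is bad, then no element $y\notin f$ has infinite order, since we would have $t_f(y)=\emptyset$.

For a finite sorted set $u$, let $r(u)$ be the supremum of $2\rk\sigma+2$ over those $\sigma$ for which $u$ can be properly enlarged to a $\sigma$-chain. This ordinal is even, it equals $2\rk\sigma$ if $u$ is a $\sigma$-chain, and $r(\emptyset)=2\eta$. Give each finite set $u\subseteq\A$ of elements of infinite order the value $r(u)+1$ if it is a bad chain, and $r(u)$ otherwise. Let $\rho(\A)$ be the least of these values. By Lemma \ref{lem:limit} this gives a $\bS_{\lambda+1}$ rank of height $\theta$. It is even on good structures. If $\A$ has a bad chain $f$, then every other such $u$ is a proper subset of $f$, and so $\rho(\A)=r(f)+1$ is odd. This proves the upper bound.

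Suppose that an invariant $\bS_{\lambda+1}$ rank $\rho'$ of height $\theta$ is odd exactly on the good structures. By Lemma \ref{lem:limit} it is described by countably many closed sets of types. A tuple of $\A_{\sigma,z}$ containing $f$ is specified by its sorts, its orders, the values $t_g(y)$ for $g\neq f$, and the finite sets $t_f(y)+z$. There are countably many such specifications. Each is legal for a clopen set of $z$, and on that set the resulting type is continuous in $z$. So for generic $z$, if a type realized in $\A_{\sigma,z}$ lies in one of our closed sets, the same is true for all nearby $z'$. Taking $z'$ finite and comparing parities gives
\[ \rho'(\A_\sigma)<\rho'(\A_{\sigma,z})\quad\text{for generic }z. \]
If $\sigma\subsetneq\tau$, then every type realized in $\A_\sigma$ is realized in $\A_{\tau,z}$. To see this, lengthen the chain to a $\tau$-chain $g$, put $t_g(y)=z\setminus o(y)$, and make the other new values empty. So $\rho'(\A_{\tau,z})<\rho'(\A_\sigma)$ for infinite $z$.

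Hence $\rho'(\A_\sigma)\geq\rho'(\A_\tau)+2$ whenever $\sigma\subsetneq\tau$. By induction and parity, $\rho'(\A_\sigma)\geq2\rk\sigma+1$. If $\theta=2\eta$, this gives $\rho'(\A_\emptyset)>\theta$. If $\theta=2\eta+1$, it gives $\rho'(\A_{\emptyset,z})>\theta$ for generic $z$. Both are impossible, so the set is complete by \ref{W1}.
\end{proof}

\section{The classification and omitting types}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:single}]
The conditions are necessary by the bound $\Theta_\alpha$ and Lemma \ref{lem:lambda2}. If $\Gamma\subseteq\bP_\alpha$, then every structure of Scott complexity $\Gamma$ has $K_\alpha(\M)=\Iso(\M)$. This settles limit $\alpha$. Note that the property $K_\alpha(\M)=\Iso(\M)$ is preserved by sums.

Let $\alpha=\beta+2$, and write $\A^{(\omega)}$ for the sum of infinitely many copies of $\A$. By Lemmas \ref{lem:Z} and \ref{lem:G}, the structures
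\[ \mc Z,\qquad\mc Z^{(\omega)},\qquad\mc G,\qquad\mc G\oplus\mc Z^{(\omega)},\qquad\mc G^{(\omega)} \]
are determined by their $\Pi_2$ theories. Their Scott complexities are $\dS_2$, $\bP_3$, $\bS_3$, $\dS_3$, and $\bP_4$. By Lemma \ref{lem:jump}, their images under $\Phi_\beta$ give $\dS_\alpha$, $\bP_{\alpha+1}$, $\bS_{\alpha+1}$, $\dS_{\alpha+1}$, and $\bP_{\alpha+2}$. The only other class is $\bS_\alpha$, which is needed when $\beta=\gamma+1$. It is given by $\Phi_\gamma(\mc G)$.

Let $\alpha=\lambda+1$. The structure of Lemma \ref{lem:Zlimit} gives $\bS_\alpha$. Its sum with a structure of Scott complexity $\bP_\alpha$ gives $\dS_\alpha$, and the sum of infinitely many copies of it gives $\bP_{\alpha+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:necessary}, only the listed classes occur. The classes in (a) occur by Theorem \ref{thm:single}. Consider a class $D[\bS_\alpha]$ in (b).

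If $\alpha=\beta+2$, then $D[\bS_1]\subseteq\bP_3$. Unless the class is $\Ev_n(\bS_\alpha)$ with $n$ finite, it occurs by Proposition \ref{prop:two} and Lemma \ref{lem:jump}. The class $\Ev_n(\bS_\alpha)$ is listed here only when $\alpha=\gamma+3$. It is then closed under intersections with $\bP_{\gamma+2}$ sets, so it occurs by Proposition \ref{prop:three} and Lemma \ref{lem:jump}.

If $\alpha=\lambda+1$, then $D[\bS_1]\subseteq\bP_2$. So the class is $\bP_{\alpha+1}$, $\Ev_\theta(\bS_\alpha)$, or $\Od_\theta(\bS_\alpha)$. The first occurs by Theorem \ref{thm:single}, as does $\Od_1(\bS_\alpha)$. Lemmas \ref{lem:odd} and \ref{lem:even} cover the rest, apart from $\Od_{n+1}(\bS_\alpha)$ with $1\leq n<\omega$. By \ref{R2}, that class is given by the sum of an example for $\Ev_n(\bS_\alpha)$ with a structure of Scott complexity $\bP_\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:omit}]
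If $\alpha$ is $1$, $\lambda$, or $\lambda+1$, then $\{\N:\N\equiv_\alpha\M\}$ is defined by a $\Pi_{\alpha+1}$ sentence \cite[Theorem 1.3]{CGHT}. We can conjoin it with the sentence in Theorem \ref{thm:omit}.

If $\alpha=\beta+2$, take $\M$ from Theorem \ref{thm:single} with Scott complexity $\bP_{\alpha+2}$. It has no $\Pi_{\alpha+1}$ Scott sentence, so the $\Pi_\alpha$-type of some tuple is not $\Sigma_\alpha$-supported in $\M$. Every $\N\geq_\alpha\M$ is isomorphic to $\M$, and so realizes this type.
\end{proof}

\end{document}
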